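# A short proof, and a correction, of the adaptive risk bound for linear functionals in nonparametric instrumental regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Breunig and Johannes (arXiv:1109.0961, Theorem 4.2) states that a data-driven Galerkin estimator of a linear functional attains the minimax mean squared error up to a logarithmic factor. With the printed tuning the statement is false: both the penalty and the dimension cap can be too small. We correct the tuning and give a short proof of the claimed rate, uniformly over the whole claimed class and under weaker hypotheses. The proof uses one scalar tail bound, one good event and two matrix identities. It also covers the original penalty and cap under two conditions that the original proof uses tacitly.

## 1. Setting and previous work

### The estimator

We observe $n$ independent copies of $(Y,Z,W)$, where
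$$Y=\varphi(Z)+U,\qquad E[U\mid W]=0 .$$
Let $(e_j)$ and $(f_l)$ be orthonormal bases of $L^2_Z$ and $L^2_W$. We regard functions of $Z$ or $W$ as random variables. For $\phi\in L^2_Z$ put $\phi_j=E[\phi e_j]$ and $T\phi=E[\phi\mid W]$. The target is $\ell=\sum_jh_j\varphi_j$, where $h$ is known and $h_1\ne0$.

We write $|\cdot|$ for the Euclidean or spectral norm, $|\cdot|_1$ for the sum of absolute coordinates, and $\|X\|_q=(E|X|^q)^{1/q}$. The sample mean is $P_n$, and $\|X\|_{P_n}=(P_nX^2)^{1/2}$. Let $\mathbf e_k=(e_1,\dots,e_k)^\top$, and define $\mathbf f_k,\mathbf h_k$ likewise. Put
$$T_k=E[\mathbf f_k\mathbf e_k^\top],\qquad \theta_k=T_k^{-1}E[Y\mathbf f_k],\qquad w_k=T_k^{-\top}\mathbf h_k,\qquad r_k=Y-\theta_k^\top\mathbf e_k .$$
Replacing $E$ by $P_n$ defines $\hat T_k,\hat\theta_k,\hat w_k,\hat r_k$. If $\hat T_k$ is singular, set $|\hat T_k^{-1}|=\infty$ and $\hat\theta_k=\hat w_k=0$. The Galerkin approximation $\ell_k=\mathbf h_k^\top\theta_k$ is estimated by
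$$\hat\ell_k=\mathbf h_k^\top\hat\theta_k\,\mathbf 1\{|\hat T_k^{-1}|\le\sqrt n\}.$$

To choose $k$, set
$$t=\sqrt{\frac{1+\log n}{n}},\qquad a_n=\frac{n^{1-1/\log(2+\log n)}}{1+\log n},\qquad H_k=\max_{j\le k}h_j^2 .$$
Then $a_n\le n$, $a_nt^2\to0$ and $a_n=n^{1-o(1)}$. Given a cap $N$, let $\hat M$ be the largest $M\in\{1,\dots,N\}$ such that
$$k^3H_k|\hat T_k^{-1}|^2\le a_n \tag{1}$$
for all $2\le k\le M$. Given penalties $p_k\ge0$, let $\hat m$ be the smallest minimiser over $1\le k\le\hat M$ of
$$\Psi_k+p_k,\qquad\text{where}\quad \Psi_k=\max_{k\le j\le\hat M}\big(|\hat\ell_j-\hat\ell_k|^2-p_j\big)_+ . \tag{2}$$
Breunig and Johannes [1] take
$$N^{\rm BJ}=\max\{k\le n^{1/4}:H_k\le nh_1^2\},\qquad p_k^{\rm BJ}=204\cdot74\,t^2\Big(P_nY^2+\max_{j\le k}|\hat\theta_j|^2\Big)\max_{j\le k}|\hat w_j|^2 .$$
They print (2) without the positive part, although their proof needs it. Section 4 treats that version too.

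### Hypotheses and rate

Fix sequences $\gamma,v$ and positive constants $\rho,d,D,\sigma,K$. Put $b_j=v_j/\gamma_j$, and let $m=m_n$ be the smallest minimiser of $k\mapsto|\log(b_k/t^2)|$.

* **(H1)** $\gamma$ is nondecreasing, $v$ is positive and nonincreasing, and $\gamma_1=v_1=1$. Also $\sup_jj^3/\gamma_j<\infty$, $\sum_jh_j^2/\gamma_j<\infty$ and $\sum_j\gamma_j\varphi_j^2\le\rho$.
* **(H2)** $\|T\phi\|_2^2\le d\sum_jv_j\phi_j^2$ for all $\phi$. Each $T_k$ is invertible, with $|\operatorname{diag}(v_1,\dots,v_k)^{1/2}T_k^{-1}|^2\le D$.
* **(H3)** $E[U^2\mid W]\le\sigma^2$, and $\|Uf_l\|_{180},\|e_jf_l\|_{180}\le K$ for all $j,l$.
* **(H4)** $m^3H_m=o(a_nv_m)$ as $n\to\infty$.

The rate, written $\mathcal R^h_{n(1+\log n)^{-1}}$ in [1], is
$$R_n=\max\Big\{\max(b_m,t^2)\sum_{j\le m}\frac{h_j^2}{v_j},\ \sum_{j>m}\frac{h_j^2}{\gamma_j}\Big\}\ \ge\ \frac{h_1^2}{n}.$$
Replacing $t^2$ by $1/n$ throughout gives the minimax rate of [1].

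### Previous work

Theorem 4.2 of [1] asserts that the tuning $(N^{\rm BJ},p^{\rm BJ})$ gives
$$E|\hat\ell_{\hat m}-\ell|^2\le CR_n\qquad\text{for all }n\ge1, \tag{$*$}$$
uniformly over its class of distributions. Its hypotheses include (H1), (H2) and (H4). They also imply (H3), because its Cramér conditions bound every moment of $U$ given $W$, of $e_jf_l$ and of $f_l^2$. All references to [1] concern the arXiv text, which I have not compared with the journal version.

Johannes and Schenk [2] use the same proof scheme in functional linear regression. Later adaptive results in instrumental regression concern quadratic functionals [3], sup-norm estimation [4] and Tikhonov regularisation [5]. I know of no other proof of $(*)$ and of no earlier correction.

## 2. What is new

**Theorem 1 (the full class).** *Take $N=\lfloor n^{1/3}\rfloor$ and*
$$p_k=40\,t^2\Big(\|\hat r_k\,\hat w_k^\top\mathbf f_k\|_{P_n}^2+|\hat w_k|^2\Big).$$
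*Under (H1)–(H4), the bound $(*)$ holds with $C$ depending only on $\gamma,v,h,\rho,d,D,\sigma,K$.*

This estimator uses only $h$, the bases and the data. The theorem covers every distribution allowed in [1, Theorem 4.2], with the same rate and the same uniformity. It does not need exponential moments, Assumption 2 of [1], the condition $EY^2>0$, or the extra conditions there on $M_n^+$ and $E|e_j|^{20}$.

**Theorem 2 (the original penalty and cap).** *Assume (H1)–(H4) and $\|Y\|_{20}\le K$, all of which follow from the hypotheses of [1]. Assume also that $EU^2\ge\sigma^2/150$, and that $m_n\le n^{1/4}$ for large $n$. Then the conclusion of Theorem 1 holds for rule (2) with $(N^{\rm BJ},p^{\rm BJ})$.*

The proof in [1] uses both additional conditions. Its Lemma A.7 treats $EU^2$ as if it equalled $\sigma^2$, and its Theorem 4.1 takes $m_n$ to lie below the cap.

**Proposition 3.** *Theorem 4.2 of [1] is false as printed, with or without the positive part in (2). Neither additional condition in Theorem 2 can be dropped.*

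**Why the proof is simpler.** The argument in [1] first analyses an infeasible selector with a deterministic penalty and cap, and then compares the feasible selector with it. It uses eleven auxiliary results, three deterministic versions of $\hat M$ and seven families of events.

We analyse the feasible selector directly. The main observation is that (1) already bounds the *empirical* inverse $\hat T_k^{-1}$. We therefore write each perturbation identity with that inverse. No Neumann series is needed, and $\hat M$ need not be compared with a deterministic counterpart. Working on a single event also removes the integrated tail estimates.

**Credit.** Step 1 is a form of the Galerkin estimate in [1, Lemma A.2], proved afresh. Step 4 is the comparison argument of Goldenshluger and Lepski [6]. A crude bound off a good event, as in Step 5, also appears in [1]. The first term of our penalty is the sandwich variance estimate [7], which is used in a Lepski rule in [4].

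## 3. Proof of Theorem 1

Constants $C$, terms $o(1)$ and the meaning of "large $n$" depend only on the parameters listed in Theorem 1. In particular, they are uniform in $k$ and in the distribution. In Steps 2–4, $n$ is large.

### Step 1. Approximation

Fix $k$. Put $\delta=\varphi-\theta_k^\top\mathbf e_k$, so that $r_k=U+\delta$, and put $\psi=\sum_{j>k}\varphi_je_j$. The definition of $\theta_k$ gives $E[r_k\mathbf f_k]=0$, that is,
$$T_k(\delta_1,\dots,\delta_k)^\top=-E[(T\psi)\mathbf f_k].$$
Since $b$ is nonincreasing, (H2) and Bessel's inequality give
$$\sum_{j\le k}v_j\delta_j^2\le D\|T\psi\|_2^2\le dD\sum_{j>k}v_j\varphi_j^2\le dD\rho\,b_k .$$
Also $\sum_{j>k}\gamma_j\delta_j^2\le\rho$. By Cauchy–Schwarz, every sequence $c$ satisfies
$$\Big(\sum_j|c_j\delta_j|\Big)^2\le C\Big(b_k\sum_{j\le k}\frac{c_j^2}{v_j}+\sum_{j>k}\frac{c_j^2}{\gamma_j}\Big)=C\sum_j\frac{c_j^2}{v_j}\min(b_j,b_k). \tag{3}$$
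The last expression is nonincreasing in $k$. Take $c=h$, and note that (H2) gives $|w_k|^2\le D\sum_{j\le k}h_j^2/v_j$. We obtain
$$|\ell_k-\ell|^2\le CR_n\quad(k\ge m),\qquad t^2|w_k|^2\le DR_n\quad(k\le m). \tag{4}$$

Taking $c\equiv1$ in (3) gives
$$\Big(\sum_j|\delta_j|\Big)^2\le C\Big(\frac k{\gamma_k}+\sum_{j>k}\frac1{\gamma_j}\Big)\le\frac C{k^2}.$$
By Minkowski's inequality and (H3), $\|\delta f_l\|_{180}\le C/k$ and $\|r_kf_l\|_{180}\le C$.

Since $h_1\neq0$, we may define $u_k=w_k/|w_k|$ and $X_k=r_k\,u_k^\top\mathbf f_k$. As $|u_k|_1\le\sqrt k$ and $\|u_k^\top\mathbf f_k\|_2=1$,
$$EX_k=0,\qquad \|X_k\|_{180}\le C\sqrt k,\qquad s_k:=\|X_k\|_2\le\sigma+C/\sqrt k. \tag{5}$$

### Step 2. One good event

We use Bernstein's inequality [8, Theorem 2.10] in the following form. If $|X|\le A$ and $x>0$, then
$$P\Big(|P_nX-EX|>\|X\|_2\sqrt{2x/n}+Ax/n\Big)\le2e^{-x}.$$

Suppose only that $\|X\|_{90}\le Cn^{1/3}$, and let $X'=X\mathbf 1\{|X|\le n^{2/5}\}$. Markov's inequality gives $P(P_nX\ne P_nX')\le n\cdot Cn^{30-36}=Cn^{-5}$. Also $|EX-EX'|\le n^{2/5-36}E|X|^{90}=o(t)$. Apply Bernstein's inequality to $X'$ with $x=5nt^2$. Since $n^{2/5}t\to0$, we get, outside an event of probability at most $Cn^{-5}$,
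$$|P_nX-EX|\le\big(\sqrt{10}\,\|X\|_2+o(1)\big)\,t. \tag{6}$$

Let $\mathcal X$ consist of the variables $e_jf_l$, $r_kf_l$ and $X_k$ with $j,k,l\le N$. Each has $\|\cdot\|_{180}\le Cn^{1/6}$, so (6) applies to it and to its square. Let $\mathcal E$ be the event that all these inequalities hold. There are at most $6N^2\le6n$ of them, so
$$P(\mathcal E^c)\le Cn^{-4}.$$
Put $V_k=P_n[r_k\mathbf f_k]$. On $\mathcal E$, for all $k\le N$ and $X\in\mathcal X$,
$$|\hat T_k-T_k|\le Ckt,\qquad |V_k|\le C\sqrt k\,t,\qquad |P_nX_k|\le(\sqrt{10}\,s_k+o(1))t,\qquad \|X\|_{P_n}=\|X\|_2+o(1). \tag{7}$$
The last relation uses $n^{1/3}t\to0$.

### Step 3. Linear algebra on $\mathcal E$

By (H4), $m\le N$ and $mt=o(\sqrt{v_m})$. For $k\le m$, the smallest singular value of $\hat T_k$ is therefore at least
$$\sqrt{v_m/D}-Cmt\ge\tfrac12\sqrt{v_m/D}.$$
Thus $k^3H_k|\hat T_k^{-1}|^2\le4Dm^3H_m/v_m\le a_n$ for $1\le k\le m$. It follows that $\hat M\ge m$, and that (1) holds for every $1\le k\le\hat M$.

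Fix such a $k$. By (1),
$$k^{3/2}\,t\,|\hat T_k^{-1}|\le t\sqrt{a_n}/|h_1|=o(1).$$
In particular $|\hat T_k^{-1}|\le\sqrt n$, so $\hat\ell_k=\mathbf h_k^\top\hat\theta_k$. The exact identities
$$\hat\theta_k-\theta_k=\hat T_k^{-1}V_k,\qquad \hat w_k-w_k=-\hat T_k^{-\top}(\hat T_k-T_k)^\top w_k$$
and (7) now give
$$|\hat\theta_k-\theta_k|\le\frac{o(1)}k,\qquad |\hat w_k-w_k|\le\frac{o(1)}{\sqrt k}\,|w_k|. \tag{8}$$

*The error.* We have $\hat\ell_k-\ell_k=\hat w_k^\top V_k=|w_k|P_nX_k+(\hat w_k-w_k)^\top V_k$. Hence
$$|\hat\ell_k-\ell_k|^2\le(10s_k^2+o(1))\,t^2|w_k|^2. \tag{9}$$

*The penalty.* Write
$$\hat r_k\,\hat w_k^\top\mathbf f_k-|w_k|X_k=(\hat w_k-w_k)^\top(r_k\mathbf f_k)-\hat w_k^\top(\mathbf f_k\mathbf e_k^\top)(\hat\theta_k-\theta_k).$$
By (7), the entries of $r_k\mathbf f_k$ and $\mathbf f_k\mathbf e_k^\top$ have bounded empirical norm. By (8), the empirical norm of the right side is at most
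$$C|\hat w_k-w_k|_1+C|\hat w_k|_1|\hat\theta_k-\theta_k|_1=o(1)|w_k|.$$
Consequently $p_k=40(s_k^2+1+o(1))\,t^2|w_k|^2$. Comparing with (9) and (4) gives
$$4|\hat\ell_k-\ell_k|^2\le p_k\quad(m\le k\le\hat M),\qquad p_k\le CR_n\quad(k\le m). \tag{10}$$

### Step 4. Selection on $\mathcal E$

By (4) and (10), there is $B\le CR_n$ such that
$$|\hat\ell_k-\ell|^2\le B+p_k/2\qquad(m\le k\le\hat M). \tag{11}$$
For these $k$ we get $|\hat\ell_k-\hat\ell_m|^2\le4B+p_k+p_m$, so $\Psi_m\le4B+p_m$. All $\Psi_k$ and $p_k$ are nonnegative, and $\hat m$ minimises their sum. Therefore
$$|\hat\ell_{\hat m}-\hat\ell_m|^2\le\Psi_{\min(m,\hat m)}+p_{\max(m,\hat m)}\le2(\Psi_m+p_m)\le8B+4p_m .$$
With (11) at $k=m$, this gives $|\hat\ell_{\hat m}-\ell|^2\le18B+9p_m\le CR_n$ on $\mathcal E$.

### Step 5. The complement of $\mathcal E$

Now let $n\ge1$ be arbitrary, and put $\hat g_l=P_n[Yf_l]$. The threshold gives $\hat\ell_1^2\le nh_1^2\hat g_1^2$. For $2\le k\le\hat M$, (1) gives
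$$\hat\ell_k^2\le kH_k|\hat T_k^{-1}|^2\sum_{l\le k}\hat g_l^2\le n\sum_{l\ge1}l^{-2}\hat g_l^2 .$$
Moreover $\|\hat g_l\|_4\le\|Yf_l\|_4\le K(1+\sum_j|\varphi_j|)\le C$ and $|\ell|\le C$. By Minkowski's inequality,
$$\big\|(\hat\ell_{\hat m}-\ell)^2\big\|_2\le Cn .$$
Since $R_n\ge h_1^2/n$, this proves $(*)$ for bounded $n$. For large $n$, Step 4 and Cauchy–Schwarz give
$$E|\hat\ell_{\hat m}-\ell|^2\le CR_n+Cn\,P(\mathcal E^c)^{1/2}\le CR_n+C/n\le CR_n. \qquad\blacksquare$$

## 4. The original tuning

**Proof of Theorem 2.** The cap entered Section 3 only through $m\le N\le n^{1/3}$. This holds for $N^{\rm BJ}$ and large $n$, since $m\le n^{1/4}$ and $H_m=o(n)$. Steps 4 and 5 used the penalty only through (10), which we now check.

The Marcinkiewicz–Zygmund inequality gives $E|P_nX-EX|^{10}\le Cn^{-5}E|X|^{10}$. Take $X=Y^2$. By Markov's inequality we may add
$$|P_nY^2-EY^2|\le n^{-1/10}$$
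to the definition of $\mathcal E$ and keep $P(\mathcal E^c)\le Cn^{-4}$.

On $\mathcal E$, Step 1 and (8) give $|\hat\theta_k|=\|\varphi\|_2+O(1/k)$ and $|\hat w_k|=(1+o(1))|w_k|$ for $k\le\hat M$. By (4), $p_k^{\rm BJ}\le CR_n$ for $k\le m$.

Next, $m\to\infty$, because $0<b_j\downarrow0$ and $t\to0$. Also $EY^2+\|\varphi\|_2^2\ge EU^2/2\ge\sigma^2/300$. For $m\le k\le\hat M$, (5) and (9) therefore give
$$p_k^{\rm BJ}\ge\Big(\frac{15096}{300}\sigma^2-o(1)\Big)t^2|w_k|^2\ge50\sigma^2t^2|w_k|^2\ge4|\hat\ell_k-\ell_k|^2 .$$
This is (10). $\blacksquare$

**The contrast without the positive part.** In this version $\Psi_k+p_k\ge0$, with equality at $k=\hat M$. So $\hat m$ is the first $k$ such that
$$|\hat\ell_j-\hat\ell_k|^2\le p_j-p_k\qquad\text{for all }k\le j\le\hat M. \tag{12}$$
The deterministic argument for inequality (4.2) of [1] then fails. For example, take $\ell=\ell_k=0$, $p_k=6(k+1)$ and $\hat\ell_k=(-1)^k\sqrt{k+1}$. The last index is selected and its squared error is $\hat M+1$, whereas (4.2) would bound it by $84$.

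Theorems 1 and 2 do hold for this contrast if the penalties are rounded. Replace $p_k$ in the rule by the least $q_k\in\{0\}\cup2^{\mathbb Z}$ with $q_k\ge8\max_{j\le k}p_j$. Only Step 4 changes.

Let $k\in[m,\hat M]$ be the last index with $q_k\le q_m+16B$. For $k<j\le\hat M$ we have $q_j\ge2q_k$ and $q_j>16B$, so (11) gives
$$|\hat\ell_j-\hat\ell_k|^2\le4B+p_j+p_k\le q_j/2\le q_j-q_k .$$
By (12), applied with $q$, we get $\hat m\le k$ and $|\hat\ell_{\hat m}-\hat\ell_k|^2\le q_k$. Finally, $|\hat\ell_k-\ell|^2\le B+q_k$ by (11), and $q_k\le q_m+16B\le CR_n$ by (10).

## 5. Proof of Proposition 3

This section is not needed for Theorems 1 and 2.

**The design.** Let $W$ be uniform on $[0,1)$. Let $J$ be independent of $W$, with $P(J\ge i)=2^{-i/4}$ for $i=0,1,\dots$. Obtain $Z$ by keeping the first $J$ binary digits of $W$ and replacing the others by independent fair bits. Then $Z$ is uniform.

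Take both bases to be the Walsh functions in Paley order, starting with the constant $1$. Thus the functions with $2^{i-1}<j\le2^i$ are the products of the $i$th Rademacher function with earlier ones. It follows that
$$Te_j=\lambda_jf_j,\qquad \lambda_j=2^{-\lceil\log_2j\rceil/4}\asymp j^{-1/4}.$$
Set $v_j=\lambda_j^2$, $h_j=\lambda_j$, $d=D=1$ and $\gamma_j=j^\beta$ with $\beta>3$. Then
$$w_k=(1,\dots,1)^\top,\qquad H_k=1,\qquad m\asymp t^{-2/(\beta+1/2)},\qquad R_n\asymp mt^2 .$$
Let $n=N^4$, with $N$ running through the powers of two. Then $N^{\rm BJ}=N$.

The errors will be built from $\zeta=G+e_2(Z)-\lambda_2f_2(W)$, where $G$ is an independent standard normal variable. It satisfies $E[\zeta\mid W]=0$ and $E[\zeta^2\mid W]=2-\lambda_2^2$.

All hypotheses of [1, Theorem 4.2] hold in both examples below:

* The bases are bounded and $|U|\le|G|+2$, which gives all the moment conditions. Also $EY^2>0$ and $E[U\mid Z]\ne0$.
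* We have $j^3/\gamma_j\to0$ and $v_j\downarrow0$. The ratios $b_{j+1}/b_j$ are bounded away from zero, which gives Assumption 2 of [1].
* (H4) holds, since $m^3/v_m\asymp m^{7/2}$ and $\beta+1/2>7/2$.
* The condition $(M_n^++1)^2\log n=o(nv_{M_n^++1})$ holds, since $M_n^+\le N$ by its definition.

Since $N^3/v_N\asymp n^{7/8}=o(a_n)$, the start of Step 3 applies with $N$ in place of $m$. So on the event $\mathcal E$ of Section 4 we have $\hat M=N$, and (8) and (9) hold for all $k\le N$. Below, $c$ denotes positive constants and $n$ is large.

**(i) The penalty is too small.** Take $\beta=15/2$, $\varphi=0$ and $U=\zeta\,\mathbf 1\{W<\varepsilon\}$ with $\varepsilon=10^{-7}$. This distribution does not depend on $n$. Here $m\le n^{1/4}$, $\ell=0$ and $R_n\asymp(\log n/n)^{7/8}$.

Since $\theta_k=0$ and $EY^2<2\varepsilon$, (8) gives $p_N^{\rm BJ}\le30192\,\varepsilon t^2N$ on $\mathcal E$. With either contrast,
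$$\Psi_{\hat m}\le\Psi_N+p_N^{\rm BJ}\le p_N^{\rm BJ}.$$
Hence, on $\mathcal E$,
$$|\hat\ell_{\hat m}-\hat\ell_N|^2\le2p_N^{\rm BJ}\le t^2N/64. \tag{13}$$

Conditionally on $(Z_i,W_i)_{i\le n}$, the variable $\hat\ell_N$ is Gaussian. When $|\hat T_N^{-1}|\le\sqrt n$, its conditional variance is
$$\frac1nP_n\big[\mathbf 1\{W<\varepsilon\}(\hat w_N^\top\mathbf f_N)^2\big]\ge\frac1n(\hat w_N^\top w_N)^2\,P_n\mathbf 1\{W<1/N\},$$
because $\mathbf f_N=w_N$ on $[0,1/N)$. By (8) and Chebyshev's inequality, the conditional variance is at least $N/(2n)$ with probability tending to one. Whatever the conditional mean, it follows that
$$P\big(|\hat\ell_N|\ge t\sqrt N/4\big)\ge(1-o(1))\,P\Big(G\ge\sqrt{(1+\log n)/8}\Big)\ge\frac{c\,n^{-1/16}}{\sqrt{\log n}} .$$
Combining this with (13) gives
$$E|\hat\ell_{\hat m}-\ell|^2\ge\frac{t^2N}{64}\Big(\frac{c\,n^{-1/16}}{\sqrt{\log n}}-Cn^{-4}\Big)\ge c\,n^{-13/16}.$$
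This is not $O(R_n)$. So $(*)$ fails even if $C$ may depend on the distribution.

**(ii) The cap is too small.** Take $\beta=13/4$ and the homoskedastic error $U=\zeta$. Then $R_n\asymp(\log n/n)^{11/15}$. Let $\varphi_j$ be proportional to $(h_j/\gamma_j)\mathbf 1\{j>N\}$, with $\sum_j\gamma_j\varphi_j^2=\rho$. Then
$$\ell^2=\rho\sum_{j>N}h_j^2/\gamma_j\asymp n^{-11/16}.$$
On the other hand, $\ell_k=0$ for all $k\le N$. By (9), on $\mathcal E$,
$$\max_{k\le N}\hat\ell_k^2\le Ct^2N=o(n^{-11/16}).$$
Every selection rule with $\hat m\le N$ therefore has maximal risk at least $cn^{-11/16}$, which is not $O(R_n)$. $\blacksquare$

## References

1. C. Breunig and J. Johannes, *Adaptive estimation of functionals in nonparametric instrumental regression*, arXiv:1109.0961 (2011). Journal version: Econometric Theory 32 (2016), 612–654.
2. J. Johannes and R. Schenk, *Adaptive estimation of linear functionals in functional linear models*, arXiv:1112.2855.
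3. C. Breunig and X. Chen, *Simple adaptive estimation of quadratic functionals in nonparametric IV models*, arXiv:2101.12282.
4. X. Chen, T. Christensen and S. Kankanala, *Adaptive estimation and uniform confidence bands for nonparametric structural functions and elasticities*, arXiv:2107.11869.
5. J. Tan and V. Syrgkanis, *Adaptive estimation and inference in conditional moment models via the discrepancy principle*, arXiv:2603.01337.
6. A. Goldenshluger and O. Lepski, *Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality*, Annals of Statistics 39 (2011), 1608–1632.
7. H. White, *A heteroskedasticity-consistent covariance matrix estimator and a direct test for heteroskedasticity*, Econometrica 48 (1980), 817–838.
8. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
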